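# A short proof of the equivalence theorem for valued fields with a valuation-preserving automorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Equivalence Theorem of Azgin and van den Dries for σ-henselian valued difference fields. The proof uses Taylor's formula, division with remainder and compactness. It needs no pseudo-Cauchy sequences, maximal immediate extensions or henselizations, and it does not distinguish residual, ramified and immediate extensions.

## 1. Introduction

### The theorem

A *valued difference field* is here a three-sorted valued field $(K,\Gamma,k;v,\pi)$ with an automorphism $\sigma$ of $K$ such that $v(\sigma x)=v(x)$ for all $x$. We write $\mathcal O$ for the valuation ring, $\mathfrak m$ for its maximal ideal, and also $\sigma$ for the induced automorphism of $k$. An *angular component* is a homomorphism $\operatorname{ac}:K^\times\to k^\times$ that agrees with the residue map $\pi$ on $\mathcal O^\times$ and commutes with $\sigma$. We put $v(0)=\infty$ and $\operatorname{ac}(0)=0$.

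For $G\in K[X_0,\dots,X_n]$, $x\in K$ and $\mathbf i\in\mathbb N^{n+1}$, write
$$G(x)=G(x,\sigma x,\dots,\sigma^nx),\qquad x^{\mathbf i}=\prod_j(\sigma^jx)^{i_j},\qquad G_{\mathbf i}=\frac{\partial^{\mathbf i}G}{\mathbf i!},\qquad \partial_jG=\frac{\partial G}{\partial X_j}.$$
With $|\mathbf i|=\sum_j i_j$, Taylor's formula reads
$$G(x+y)=\sum_{\mathbf i}G_{\mathbf i}(x)\,y^{\mathbf i},\qquad\text{where } v(y^{\mathbf i})=|\mathbf i|\,v(y).$$

The field $K$ is *σ-henselian* if the following holds. Whenever $G$ has coefficients in $\mathcal O$, $a\in\mathcal O$, $v(G(a))>0$ and $\min_j v(\partial_jG(a))=0$, there is $b\in\mathcal O$ with $G(b)=0$ and $v(a-b)\ge v(G(a))$.

Let $K,K'$ be valued difference fields with angular components. A *good map* is a triple $(f,f_{\rm v},f_{\rm r})$ such that:

- $f:E\to E'$ is an isomorphism between difference subfields of $K$ and $K'$;
- $f_{\rm v}$ is an isomorphism between subgroups of $\Gamma$ and $\Gamma'$ that is a partial elementary map of ordered groups;
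- $f_{\rm r}$ is an isomorphism between difference subfields of $k$ and $k'$ that is a partial elementary map of difference fields;
- for all $x\in E^\times$, the elements $f_{\rm v}(v(x))$ and $f_{\rm r}(\operatorname{ac}(x))$ are defined and equal $v(fx)$ and $\operatorname{ac}(fx)$.

**Theorem 1.** *Let $K,K'$ be σ-henselian valued difference fields of residue characteristic $0$, with angular components. Then every good map is a partial elementary map between $K$ and $K'$.*

This is the main result of Azgin and van den Dries [AD, Theorem 7.6]. They also assume that every value is the value of an element fixed by $\sigma$. We do not need that assumption.

### Previous proofs

The first theorems of this kind are due to Scanlon [Sc] and to Bélair, Macintyre and Scanlon [BMS]. Azgin and van den Dries removed a genericity hypothesis and simplified the proof.

Later work gives more general results, which do not assume fixed elements of every value. Pal [Pal] treats multiplicative automorphisms, Durhan and Onay [DO] arbitrary automorphisms, Rideau [Ri] fields with analytic structure, and Ramello [Ra] endomorphisms.

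To my knowledge, all these proofs handle immediate extensions separately, by a difference version of Kaplansky's theory. The simplest I know is that of [DO]. It shortens the perturbation of pseudo-Cauchy sequences used in [BMS, AD]. It still needs that perturbation, transfinite Newton approximation, and the uniqueness of maximal immediate extensions.

### What is new

The contribution is the proof, which occupies Sections 2–4. To bring an element $a$ into the domain $E$ of a partial isomorphism, we take a least polynomial $G$ for which the Taylor expansion of $G(a)$ around every point of $E$ has cancellation. We then adjoin a root $b$ of $G$ close to $a$. Three observations replace the earlier machinery.

1. This one step works whatever it does to the residue field and the value group. It replaces the lemmas on residual extensions, the lifting of the residue field, and the separate extension procedures of [AD].
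2. The root $b$ is so close to $a$ that the expansion of $G(a)$ around $b$ has no cancellation. A union of chains therefore finishes the argument. This replaces pseudo-Cauchy sequences, Newton approximation and maximal immediate extensions.
3. We run the argument first for ordinary polynomials and then for difference polynomials. The first run supplies the field embedding needed in the second, and uniqueness of a simple root makes that embedding commute with $\sigma$. This replaces henselizations and Ostrowski's theorem.

Several ingredients have antecedents. Absence of cancellation is the absence of a "collision" in Flenner [F] and is "regularity" in [DO]. Expanding around roots of derivatives goes back to Cohen [C]. The number $\varepsilon$ in Lemma 3 is the invariant used to define abstract key polynomials [NS]. That minimality leads to a Hensel configuration appears, for pseudo-Cauchy sequences, in [BMS] and [AD, Lemma 5.12]. Lemma 2 is a form of [AD, Lemma 5.10] combined with an observation of Scanlon. The proof of Theorem 1 assumes no result from these papers.

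Section 5, which is not needed for Theorem 1, treats the companion theorems without angular components and in mixed characteristic.

## 2. Regular polynomials and nearby roots

In this section $K$ is σ-henselian and $\Gamma\ne0$. We use σ-henselianity only through the following lemma.

**Lemma 2.** *Let $H=1+L+R$, where $L=\sum_j\ell_jX_j$ satisfies $\min_jv(\ell_j)=0$ and $R$ has all its coefficients in $\mathfrak m$. Then $H(x)=0$ for some $x\in\mathcal O$.*

*Proof.* Take $0\neq t\in\mathfrak m$. Each $t/\sigma^jt$ is a unit, so σ-henselianity applies to $t+\sum_j\ell_j\,(t/\sigma^jt)\,X_j$ at $0$. It gives a root $tu$ with $u\in\mathcal O$. Then $1+L(u)=0$, so $H(u)\in\mathfrak m$. Since $\partial_jH(u)\equiv\ell_j \pmod{\mathfrak m}$, σ-henselianity applies to $H$ at $u$. ∎

Assume now that $\operatorname{char}k=0$. For $\gamma\in\Gamma$, call a nonzero polynomial $G$ *$\gamma$-regular at $a$* if
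$$v(G(a))\le v(G_{\mathbf i}(a))+|\mathbf i|\gamma\qquad\text{for all }\mathbf i.\tag{1}$$
This condition persists when $\gamma$ increases. It forces $G(a)\ne0$, because some $G_{\mathbf i}(a)$ is nonzero.

If $E$ is a subfield of $K$ and $a\notin E$, call $G$ *$E$-regular at $a$* if it is $v(a-c)$-regular at $a$ for some $c\in E$. Nonzero constants are always regular.

Let $\mathbf e_j$ be the $j$th unit vector. If $i_j\geq1$, then $i_jG_{\mathbf i}=(\partial_jG)_{\mathbf i-\mathbf e_j}$ and $v(i_j)=0$. Hence, if $\partial_jG$ is $\gamma$-regular at $a$, then
$$v(\partial_jG(a))+\gamma\le v(G_{\mathbf i}(a))+|\mathbf i|\gamma\qquad\text{whenever }i_j\ge1.\tag{2}$$

**Lemma 3.** *Suppose that $G\neq0$ is not $E$-regular at $a$, but every nonzero $\partial_jG$ is. Then there is $b\in K$ with $G(b)=0$ such that:*

(i) *$v(a-b)>v(a-c)$ for all $c\in E$;*

(ii) *either $b=a$, or $G$ is $v(a-b)$-regular at $a$.*

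*Proof.* If $G(a)=0$, take $b=a$. Assume $G(a)\ne0$. Since $G$ is not constant, some $\partial_jG$ is nonzero, and so does not vanish at $a$. Thus
$$\delta=\min_jv(\partial_jG(a))\qquad\text{and}\qquad\varepsilon=v(G(a))-\delta$$
lie in $\Gamma$.

Given $c\in E$, choose $\gamma\ge v(a-c)$ in the set $v(a-E)$ such that all nonzero $\partial_jG$ are $\gamma$-regular at $a$. By (2),
$$\delta+\gamma\le v(G_{\mathbf i}(a))+|\mathbf i|\gamma\qquad\text{for all }\mathbf i\neq0.$$
Since $G$ is not $\gamma$-regular at $a$, we must have $v(G(a))>\delta+\gamma$. So $\varepsilon>\gamma\ge v(a-c)$. Increasing $\gamma$ to $\varepsilon$ gives
$$v(G(a))=\delta+\varepsilon\le v(G_{\mathbf i}(a))+|\mathbf i|\varepsilon\qquad\text{for all }\mathbf i\ne0,$$
so $G$ is $\varepsilon$-regular at $a$. This inequality is strict when $|\mathbf i|\ge2$, and it is an equality for some $\mathbf i$ with $|\mathbf i|=1$.

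Take $t$ with $v(t)=\varepsilon$. Then the polynomial
$$\sum_{\mathbf i}\frac{G_{\mathbf i}(a)\,t^{\mathbf i}}{G(a)}\,X_0^{i_0}\cdots X_n^{i_n}$$
has the form in Lemma 2, so it has a root $x\in\mathcal O$. The element $b=a+tx$ satisfies $G(b)=0$ and $v(a-b)\ge\varepsilon$, which gives (i) and (ii). ∎

## 3. Leading terms

Let $K,K'$ and $(f,f_{\rm v},f_{\rm r})$ be as in Theorem 1, and fix an infinite cardinal $\kappa\ge|E|$.

We may assume that $K,K'$ are $\kappa^+$-saturated and that $f_{\rm v},f_{\rm r}$ are isomorphisms $\Gamma\to\Gamma'$ and $k\to k'$. To arrange this, build two elementary chains of length $\kappa^+$ and take their unions. At each successor step, pass to sufficiently saturated extensions. Then extend the elementary maps $f_{\rm v},f_{\rm r}$ so that their domains and ranges contain the previous value groups and residue fields.

We therefore identify $\Gamma=\Gamma'$ and $k=k'$. If $\Gamma=0$, then $\operatorname{ac}$ identifies both $K$ and $K'$ with $k$, and the resulting isomorphism extends $f$. So assume $\Gamma\neq0$.

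The *leading term* of $x$ is $\operatorname{lt}(x)=(v(x),\operatorname{ac}(x))$. The same leading terms occur in $K$ and $K'$, and they obey the same rules in both fields:

- **(L1)** The leading terms of $x$ and $y$ determine those of $xy$, $x/y$ and $\sigma^{\pm1}x$.
- **(L2)** For $x\ne0$, we have $\operatorname{lt}(x)=\operatorname{lt}(y)$ if and only if $v(x-y)>v(x)$.
- **(L3)** Say that a finite sum has *no cancellation* if $v(\sum x_j)=\min v(x_j)<\infty$. The leading terms of the summands determine whether this holds. If it holds, they determine $\operatorname{lt}(\sum x_j)$.

For (L3), add the angular components of the summands of least value. There is no cancellation exactly when the result is nonzero, and the result is then $\operatorname{ac}(\sum x_j)$.

From now on, an *embedding* is a field embedding $f:E\to K'$ that preserves leading terms, where $E$ is a subfield of $K$ with $|E|\le\kappa$. It is a *σ-embedding* if also $\sigma E\subseteq E$ and $f\sigma=\sigma f$. The field part of our good map is a σ-embedding. We write $G^f$ for the result of applying $f$ to the coefficients of $G$.

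Say that $a'\in K'$ *matches* $a\in K\setminus E$ if
$$\operatorname{lt}(a'-fc)=\operatorname{lt}(a-c)\qquad\text{for all }c\in E.$$
This implies $a'\notin fE$.

**Lemma 4.** *Let $f:E\to K'$ be an embedding and let $a\in K\setminus E$.*

(a) *Some $a'\in K'$ matches $a$.*

(b) *Let $a'$ match $a$, and let $G\ne0$ be a polynomial over $E$. Assume that $G\in E[X_0]$ or that $f$ is a σ-embedding. Then $G$ is $E$-regular at $a$ if and only if $G^f$ is $fE$-regular at $a'$. In that case $\operatorname{lt}(G(a))=\operatorname{lt}(G^f(a'))$.*

*Proof.* (a) By saturation it suffices to satisfy the conditions for a finite nonempty set $C\subseteq E$. Choose $c\in C$ with $v(a-c)$ maximal, and choose $a'$ with $\operatorname{lt}(a'-fc)=\operatorname{lt}(a-c)$. For $d\in C$, the sum $a-d=(a-c)+(c-d)$ has no cancellation, because $v(a-d)\le v(a-c)$. By (L3), $\operatorname{lt}(a'-fd)=\operatorname{lt}(a-d)$.

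(b) Fix $c\in E$ and put $\gamma=v(a-c)=v(a'-fc)$. Taylor's formula gives
$$G_{\mathbf i}(a)=\sum_{\mathbf l}\binom{\mathbf i+\mathbf l}{\mathbf i}G_{\mathbf i+\mathbf l}(c)\,(a-c)^{\mathbf l},$$
and likewise with $a$ and $c$ exchanged. Hence
$$\min_{\mathbf i}\big(v(G_{\mathbf i}(a))+|\mathbf i|\gamma\big)=\min_{\mathbf i}\big(v(G_{\mathbf i}(c))+|\mathbf i|\gamma\big).$$
Condition (1) says that $v(G(a))$ equals this minimum. So $G$ is $\gamma$-regular at $a$ exactly when there is no cancellation in
$$G(a)=\sum_{\mathbf i}G_{\mathbf i}(c)\,(a-c)^{\mathbf i}.$$
In the same way, $G^f$ is $\gamma$-regular at $a'$ exactly when there is no cancellation in
$$G^f(a')=\sum_{\mathbf i}f(G_{\mathbf i}(c))\,(a'-fc)^{\mathbf i}.$$
Corresponding summands have equal leading terms by (L1). Now apply (L3). ∎

Part (b) also applies with $K'=K$ and $f$ the inclusion.

## 4. Extending embeddings

Order the monomials in $X_0,X_1,\dots$ by comparing their exponents at the highest variable where they differ. This is a well-ordering. Call one nonzero polynomial *lower* than another if its greatest monomial is smaller. Every nonzero $\partial_jG$ is lower than $G$.

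**Proposition 5.** *Let $a\in K$.*

(I) *Every embedding extends to an embedding defined at $a$.*

(II) *Every σ-embedding extends to a σ-embedding defined at $a$.*

*Proof.* We run one argument twice, first for (I) and then for (II). In the first run, extensions are embeddings and polynomials involve only $X_0$. In the second run, extensions are σ-embeddings and polynomials may involve any of $X_0,X_1,\dots$.

Suppose that no extension of $f:E\to K'$ is defined at $a$.

**Step 1: closing off.** After replacing $f$ by an extension, we may assume:

> $(*)$ If a polynomial over $E$ is $F$-regular at $a$, where $F$ is the domain of some extension of $f$, then it is already $E$-regular at $a$.

To arrange this, list the at most $\kappa$ nonzero polynomials over $E$. For each in turn, pass to an extension of the current map that makes it regular at $a$, if there is one. Take unions at limit stages. Repeat the whole procedure $\omega$ times and take the union. Every nonzero polynomial over the final field occurs in some list, and regularity persists as the field grows. So $(*)$ holds.

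**Step 2: choosing roots.** By Lemma 4(a), choose $a'$ matching $a$. If all nonzero polynomials $H$ over $E$ were $E$-regular at $a$, then by Lemma 4(b) the rule $H(a)\mapsto H^f(a')$ would be well defined and would preserve leading terms. Passing to the fraction field would give an extension defined at $a$.

So there is a nonzero $G$ over $E$ that is not $E$-regular at $a$, while all lower polynomials over $E$ are. Lemma 3 applies to $G$ at $a$. By Lemma 4(b), it also applies to $G^f$ at $a'$. Let $b\in K$ and $b'\in K'$ be the roots it provides.

It now suffices to find an extension of $f$ defined at $b$. Indeed, our supposition then gives $b\ne a$, so $G$ is $v(a-b)$-regular at $a$ by Lemma 3(ii). This contradicts $(*)$.

By Lemma 3(i) and (L2),
$$\operatorname{lt}(b-c)=\operatorname{lt}(a-c)=\operatorname{lt}(a'-fc)=\operatorname{lt}(b'-fc)\qquad\text{for all }c\in E.\tag{3}$$
Thus $b$ matches $a$ under the inclusion, and $b'$ matches $a$ under $f$. By Lemma 4(b), for every $H$ over $E$ lower than $G$,
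$$H^f\text{ is }fE\text{-regular at }b',\qquad \operatorname{lt}(H(b))=\operatorname{lt}(H^f(b'))\neq\operatorname{lt}(0).\tag{4}$$

**Step 3: division.** Let $X_n$ be the highest variable in $G$, let $d$ be the degree of $G$ in $X_n$, and let $I$ be the coefficient of $X_n^d$. For any $H\in E[X_0,\dots,X_n]$, division with remainder in this ring gives
$$I^mH=QG+R,\qquad \deg_{X_n}R<d,$$
for some $m$. Here $I$ is lower than $G$, and $R$ is zero or lower than $G$. By (4), the elements
$$H(b)=\frac{R(b)}{I(b)^m}\qquad\text{and}\qquad H^f(b')=\frac{R^f(b')}{I^f(b')^m}$$
have the same leading term. In particular, one vanishes exactly when the other does. So $f$ extends to an embedding
$$g:E(b,\sigma b,\dots,\sigma^nb)\to K',\qquad g(\sigma^jb)=\sigma^jb'\quad(j\le n).$$
This completes the first run and proves (I).

**Step 4: commuting with σ (second run only).** Apply (I) countably many times and restrict, to extend $g$ to an embedding of $F=E(b,\sigma b,\sigma^2b,\dots)$. We claim that $g(\sigma^jb)=\sigma^jb'$ for all $j$. This makes $g$ a σ-embedding defined at $b$, which proves (II).

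Let $m\ge1$ and assume the claim for $j<n+m$. Then $h=\sigma^{-m}g\,\sigma^m$ is an embedding of $F$ that extends $f$, and $h(\sigma^jb)=\sigma^jb'$ for $j<n$. The claim for $j=n+m$ says that
$$y=h(\sigma^nb)-\sigma^nb'$$
is zero.

By (4), there is $c\in E$ such that $\partial_nG^f$ is $\gamma$-regular at $b'$, where $\gamma=v(b'-fc)$. By (3), the elements $h(\sigma^n(b-c))$ and $\sigma^n(b'-fc)$ have the same leading term. Their difference is $y$, so $v(y)>\gamma$ by (L2).

Apply $h$ to the equation $G(b)=0$ and expand in the last variable. Since $G^f(b')=0$, we get
$$0=\partial_nG^f(b')\,y+\sum_{r\ge2}G^f_{r\mathbf e_n}(b')\,y^r.$$
If $y\neq0$, the first term is nonzero. By (2) and $v(y)>\gamma$, it has strictly smaller value than every other term, which is impossible. So $y=0$. ∎

**Proof of Theorem 1.** A σ-embedding preserves $\sigma$, $v$, $\operatorname{ac}$ and hence $\pi$. Together with the identity maps of $\Gamma$ and $k$, it is therefore an isomorphism between substructures of $K$ and $K'$. Its inverse is a σ-embedding in the other direction. By Proposition 5(II), applied in both directions, these isomorphisms form a back-and-forth system, so they are all elementary. One of them extends the given good map. ∎

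## 5. The companion theorems

The proof is unchanged if $\Gamma$ and $k$ carry extra relations for which $f_{\rm v}$ and $f_{\rm r}$ are elementary. This gives [AD, Theorem 9.1].

For fields without angular components, define good maps using $\pi$ on $\mathcal O_E=\mathcal O\cap E$ in place of $\operatorname{ac}$ on $E$. Write $\operatorname{Fix}$ for the set of elements fixed by $\sigma$.

**Theorem 6.** *Let $K,K'$ be σ-henselian valued difference fields of characteristic $0$ in which every value is the value of a fixed element. Let $(f,f_{\rm v},f_{\rm r})$ be a good map with $v(E^\times)$ pure in $\Gamma$. Then this map is elementary in each of the following cases.*

(a) *$\operatorname{char}k=0$.*

(b) *$k$ is perfect of characteristic $p$, the least positive value is $v(p)$, and either $\sigma$ is the Frobenius on $k$ or $\pi(\mathcal O_E)$ is perfect.*

Case (a) is [AD, Theorem 7.7]. Case (b) includes the Witt Frobenius case of [AD, Theorem 9.8]. We use the classical method of coarsening and two standard facts.

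- A complete discrete valuation ring with uniformizer $p$ and perfect residue field $k$ is canonically isomorphic to the Witt ring $W(k)$. Automorphisms of $k$ lift uniquely to $W(k)$ [Se, II, §§5–6].
- Let $B$ be an abelian group in which every finitely solvable countable system of $\mathbb Z$-linear equations is solvable. Then $B$ is *pure-injective*: homomorphisms into $B$ extend from pure subgroups. See [Pr, Chapter 2]; countable systems suffice because $\mathbb Z$ is countable.

*Proof.* As in Section 3, we may assume that $\Gamma=\Gamma'\neq0$, that $k=k'$, and that both fields are $\kappa^+$-saturated.

In case (a), put $A=k$ and $\rho=\pi$. In case (b), saturation makes $\mathcal O/\bigcap_np^n\mathcal O$ complete. We identify it with $A=W(k)$ and let $\rho:\mathcal O\to A$ be the quotient map. Define $\rho'$ on $\mathcal O'$ in the same way. Both maps commute with $\sigma$.

We claim that $\rho'f=\rho$ on $\mathcal O_E$. In case (a) this is given. In case (b) it holds modulo $p$. Suppose it holds modulo $p^n$, and let $x\in\mathcal O_E$. By hypothesis, $\sigma x$ or $x$ has the form $y^p+pz$ with $y,z\in\mathcal O_E$. The equality holds modulo $p^{n+1}$ at that element, and hence at $x$. The claim follows by induction.

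By saturation, $\operatorname{Fix}(\mathcal O^\times)$ and $\operatorname{Fix}(A^\times)$ are pure-injective. (For $A=W(k)$, write the equations in Witt coordinates.) The surjection $v:\operatorname{Fix}(K^\times)\to\Gamma$ has the pure kernel $\operatorname{Fix}(\mathcal O^\times)$, so it has a homomorphic section $s$. Then
$$\alpha(x)=\rho\big(x/s(v(x))\big)$$
defines a homomorphism $K^\times\to A^\times$ that commutes with $\sigma$ and agrees with $\rho$ on $\mathcal O^\times$. Define $\alpha'$ on $K'$ in the same way.

By the claim, $\alpha'(fx)/\alpha(x)=\chi(v(x))$ for a homomorphism $\chi:v(E^\times)\to A^\times$. Its values are fixed by $\sigma$, because $v\sigma=v$. Extend $\chi$ to a homomorphism $\Gamma\to\operatorname{Fix}(A^\times)$ and replace $\alpha$ by $\alpha\cdot(\chi\circ v)$. Now $\alpha'f=\alpha$ on $E^\times$. In case (a), $\alpha$ and $\alpha'$ are angular components, and Theorem 1 applies.

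In case (b), let $\dot v$ be $v$ modulo the convex subgroup $\mathbb Zv(p)$. Its residue field $W(k)[1/p]$ has characteristic $0$. Put $\operatorname{lt}(x)=(v(x),\alpha(x))$ on $K$, with $\alpha(0)=0$, and likewise on $K'$. The proof of Proposition 5 applies to $\dot v$ and these leading terms, for the following reasons.

- *The rules (L1)–(L3) hold.* The nonzero leading terms form $\Gamma\times A^\times$ in both fields, $\operatorname{lt}(x)$ determines $\dot v(x)$, and (L1) is clear. If $v(x)=m\,v(p)$, then the $\dot v$-residue of $x$ is $p^m\alpha(x)/\alpha(p)^m$. Since $\alpha(p)=\alpha'(p)$, the leading term and the residue of a $\dot v$-unit determine each other by the same rule in both fields. This gives (L2). It gives (L3) after dividing by a summand of least value.
- *Saturation applies in Lemma 4(a).* For $y\ne0$, the condition $\operatorname{lt}(x)=\operatorname{lt}(y)$ is the conjunction of the countably many formulas $v(x-y)>v(p^ny)$.
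- *Lemma 2 holds for $\dot v$.* If $H$ has the required form for $\dot v$, then $H(p^mX_0,\dots,p^mX_n)$ has that form for $v$, for a suitable $m\in\mathbb Z$. The proof of Lemma 2 for $v$ did not use the residue characteristic.

The resulting σ-embeddings preserve $v$ and $\pi$. They therefore give a back-and-forth system between the original structures, and one of its members extends the given good map. ∎

**Remark.** The last condition in (b) is absent from Theorem 9.8 in the arXiv version of [AD]. It holds in the applications made there, Corollaries 9.9–9.11, but it cannot be dropped in general.

To see this, let $k$ be an existentially closed difference field of characteristic $p$ containing a fixed element $\tau$ transcendental over $\mathbb F_p$. Let $K=K'=W(k)[1/p]$ with the lifted automorphism, which is σ-henselian by [AD, Corollary 5.7]. Let $t$ be the Teichmüller lift of $\tau$. The automorphism $t\mapsto t+p$ of $\mathbb Q(t)$, together with the identity maps of $\mathbb Z$ and $k$, is a good map. Every $p$th power with residue $\tau$ is congruent to $t$ modulo $p^2$. So $t$ is a $p$th power in $K$ and $t+p$ is not, and the map is not elementary.
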